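\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\G{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A sharp criterion for convergence of the centered maximum of\\ log-correlated Gaussian fields with unbounded covariance errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Roy and Zeitouni proved that the centered maximum of a Gaussian field converges in law if its covariance is logarithmic up to a bounded error and converges at the microscopic and macroscopic scales. We determine how large the error may be. At $t$ scales from the two ends we allow an isotropic error of size $\Omega(t)$ and an arbitrary error of size $\omega(t)$. Convergence holds for all such fields if and only if $\Omega(t)=o(t)$ and $\int_1^\infty\omega'(t)(\Omega'(t)+t^{-1/2})\,dt<\infty$. The limit is then a randomly shifted Gumbel law that does not depend on the mesoscopic errors. In particular, the bounded error may be replaced by $\omega$ exactly when $\int_1^\infty\omega(t)t^{-3/2}\,dt<\infty$.
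\end{abstract}

\section{Introduction}

The centered maximum converges in law for branching Brownian motion \cite{Bramson}, branching random walk (BRW) \cite{Bachmann,Aidekon}, the planar discrete Gaussian free field \cite{BDZ} and $*$-scale invariant fields \cite{Madaule}. Ding, Roy and Zeitouni \cite{DRZ} gave a criterion that involves only the covariance: it should converge at the microscopic and macroscopic scales, and be logarithmic up to a bounded error in between. The most general version we know of is due to Schweiger and Zeitouni \cite{SZ}, who allow sparse local defects and a random microscopic structure. In both papers the error between two typical points stays bounded.

Unbounded deviations from the logarithm have been studied in models with an exact decomposition into scales. Closest to us are \cite{BH,ABGH}, on branching Brownian motions whose speed functions approach the identity. There the centering changes, while the limit law essentially does not. In this paper we assume no structure beyond the covariance, and find exactly which error bounds guarantee convergence.

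Fix $d\ge1$ and let $N$ range over an infinite set of integers. Let $V_N=\{0,\dots,N-1\}^d$, let $|\cdot|$ be the supremum norm, and let $V_N^\delta$ consist of the points at distance at least $\delta N$ from $\mathbb Z^d\setminus V_N$. To a pair $u,v\in V_N$ we attach
\[
t=\log N-\log_+|u-v|,\qquad \bar t=\min(t,\log N-t).
\]
An \emph{envelope} is a nonnegative, nondecreasing, concave function on $[0,\infty)$. Fix two envelopes $\omega,\Omega\ge1$. The role of the logarithm will be played by \emph{profiles} $\psi_N$. These are Lipschitz functions on $[0,\log N]$ with $\psi_N(0)=0$ such that, for some $\alpha$ independent of $N$,
\begin{equation}\label{profile}
\alpha^{-1}\le\psi_N'\le\alpha,\qquad |\psi_N(t)-t|+|\psi_N(\log N)-\psi_N(\log N-t)-t|\le\alpha\Omega(t).
\end{equation}
We consider centered Gaussian fields $\{\varphi_{N,v}:v\in V_N\}$ that satisfy the following for some profiles.
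\begin{itemize}
\item[(B.0)] \textbf{(Upper bounds)} For all $u,v\in V_N$, $\var\varphi_{N,v}\le\psi_N(\log N)+\alpha$ and
\[
\tfrac12\E(\varphi_{N,u}-\varphi_{N,v})^2\le\psi_N(\log N)-\psi_N(t)+\alpha\,\omega(\bar t).
\]
\item[(B.1)] \textbf{(Correlations in the bulk)} For each $\delta>0$ there is $\alpha^{(\delta)}$ such that for all $u,v\in V_N^\delta$,
\[
|\Cov(\varphi_{N,u},\varphi_{N,v})-\psi_N(t)|\le\alpha^{(\delta)}\omega(\bar t).
\]
\end{itemize}
Write $M_N=\max_{v\in V_N}\varphi_{N,v}$ and $m_N=\sqrt{2d}\log N-\frac3{2\sqrt{2d}}\log\log N$. The relevant condition on the envelopes is
\begin{equation}\label{test}
\int_1^\infty\omega'(t)\big(\Omega'(t)+t^{-1/2}\big)\,dt<\infty .
\end{equation}

\begin{theorem}\label{thm-tight}
Assume \eqref{test}, (B.0) and (B.1). There are $c,C>0$ such that $\P(|M_N-\E M_N|\ge y)\le Ce^{-cy}$ for all $N$ and $y\ge0$. If $\psi_N(t)=t$, then $\E M_N=m_N+O(1)$.
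\end{theorem}

For convergence we need, as in \cite{DRZ}, control of the two extreme scales.
\begin{itemize}
\item[(B.2)] \textbf{(Microscopic scale)} There are a continuous function $f$ on $(0,1)^d$ and functions $g_N$ on $\mathbb Z^d$ such that, for all $\delta,L>0$,
$\Cov(\varphi_{N,u},\varphi_{N,v})-f(u/N)-g_N(u-v)\to0$
uniformly over $u,v\in V_N^\delta$ with $|u-v|\le L$.
\item[(B.3)] \textbf{(Macroscopic scale)} There is a continuous function $h$ on $\{(x,y):x,y\in(0,1)^d,\,x\ne y\}$ such that, for all $\delta,L>0$,
$\Cov(\varphi_{N,u},\varphi_{N,v})-h(u/N,v/N)\to0$
uniformly over $u,v\in V_N^\delta$ with $|u-v|\ge N/L$.
\end{itemize}
Assumptions (A.0)--(A.3) of \cite{DRZ} are the case $\psi_N(t)=t$, $\omega\equiv1$, $g_N=\log N+g$, except that (A.0) is stronger than (B.0) by a term $|\var\varphi_{N,u}-\var\varphi_{N,v}|$. Under them, \cite[Theorems 1.3 and 1.4]{DRZ} state that $M_N-\E M_N$ and $M_N-m_N$ converge in law. We can now state the main theorem.

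\begin{theorem}\label{thm-main}
For envelopes $\omega,\Omega\ge1$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Omega(t)=o(t)$ and \eqref{test} holds.
\item[(ii)] $M_N-\E M_N$ converges in law for every sequence of fields satisfying (B.0)--(B.3).
\end{itemize}
If (i) holds, the limit has distribution function $\E\exp(-\mathcal Ze^{-\sqrt{2d}\,x})$ for a random variable $\mathcal Z\in(0,\infty)$, and it is the same for all such sequences with the same $f$ and $h$. If (i) fails, there is such a sequence for which $M_N-c_N$ converges in law for no choice of constants $c_N$.
\end{theorem}

For instance, if $\omega=(1+t)^a$ and $\Omega=(1+t)^{a'}$, then (i) says that $a<1/2$ and $a+a'<1$. If $\omega$ is bounded, every sublinear $\Omega$ is allowed, so the covariance need only be logarithmic to first order. For the exact logarithmic profile we obtain an integral test.

\begin{cor}\label{cor-test}
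Consider fields satisfying (B.0)--(B.3) with $\psi_N(t)=t$ and $g_N=\log N+g$. If $\int_1^\infty\omega(t)t^{-3/2}dt<\infty$, then $M_N-m_N$ converges in law to a randomly shifted Gumbel variable. If the integral diverges, there are such fields for which $\E M_N-m_N\to\infty$ and no centering of $M_N$ converges in law.
\end{cor}

\begin{remark}
If $f$ and $h$ are those of a field covered by \cite{DRZ}, the limit in Theorem~\ref{thm-main} is the one described there through the derivative martingale. For other $f,h$ we give no such formula for $\mathcal Z$. We also do not treat the local defects of \cite{SZ}, so neither that result nor ours contains the other.
\end{remark}

\noindent{\bf Outline of the proof.} There are three steps.
\begin{enumerate}
\item The path of the highest particle of a Gaussian BRW has a log-concave law. Integration by parts under this law measures how the expected maximum responds to the variance of each generation. This produces \eqref{test}, and locates the maximum of every field in our class up to $O(1)$ (Section~\ref{sec-tight}).
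\item A bounded convex function varies little over a short interval. This turns the $O(1)$ estimate into a quantitative stability bound for the law of the maximum (Section~\ref{sec-robust}).
\item As in \cite{DRZ}, we replace the field by the sum of a coarse field, a modified BRW \cite{BZ} and local fields. We then replace the middle part by a true BRW, whose convergence is proved in the Appendix (Section~\ref{sec-conv}).
\end{enumerate}
Section~\ref{sec-ex} shows that (i) is necessary. The test in Corollary~\ref{cor-test} is the classical one for Brownian motion below a moving boundary \cite{Uchiyama}; see \cite{BL} for its use with the free field. Comparing the steepness of distribution functions goes back to \cite{KPP}, and was used for BRW in \cite{Bachmann}. The proof of Lemma~\ref{lem-basic} uses the argument of \cite{DH}, and Lemma~\ref{lem-second} is in the spirit of \cite{Lyons}.

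\section{Expectation and tightness}\label{sec-tight}

From now on we divide the fields by $\sqrt{\log2}$ and count scales in base $2$. Put
\[
b=2^d,\qquad\gamma=\sqrt{2\log b},\qquad\Lambda(t)=\Omega(t)+\sqrt t .
\]
The letter $\phi$, with or without indices, denotes standard Gaussian variables independent of each other and of everything else. For an envelope $\theta$ let $\Delta\theta(k)=\theta(k)-\theta(k-1)$ and
\[
\|\theta\|=\theta(0)+\sum_{k\ge1}\Delta\theta(k)\Delta\Lambda(k).
\]
Thus \eqref{test} says that $\|\omega\|<\infty$. Since $\Delta\Lambda(k)\ge\sqrt k-\sqrt{k-1}$, we have $\sqrt k\,\Delta\theta(k)\le\|\theta\|$, and hence
\begin{equation}\label{norm}
\theta(k)\le(1+2\sqrt k)\|\theta\|,\qquad\sum_k\Delta\theta(k)^2\le2\|\theta\|^2 .
\end{equation}
Fix $n$ and write $\bar k=\min(k,n-k)$. Define $D\theta\in\mathbb R^n$ by $(D\theta)_{n+1-j}=-(D\theta)_j=\Delta\theta(j)$ for $j\le n/2$, with middle entry $0$ if $n$ is odd. Then $\sum_{j\le k}(D\theta)_j=\theta(0)-\theta(\bar k)$.

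For $s=(s_1,\dots,s_n)$ let $\psi(k)=s_1+\dots+s_k$ and $\psi^*(k)=\psi(n)-\psi(n-k)$. We call $s$ \emph{admissible} if $\alpha^{-1}\le s_j\le\alpha$ and $|\psi(k)-k|+|\psi^*(k)-k|\le\alpha\Lambda(k)$ for all $j,k$. For $u,v\in V_{2^n}$ let $\ell=\ell(u,v)$ be the largest $j\le n$ with $|u-v|<2^{n-j}$. Given an admissible $s$, let $\G_\alpha$ be the class of centered Gaussian fields, on sets $A\subseteq V_{2^n}$ with $|A|\ge b^n/\alpha$, such that
\[
|\Cov(\varphi_u,\varphi_v)-\psi(\ell)|\le\theta(\bar\ell)\quad\text{for some envelope $\theta$ with }\|\theta\|\le\alpha .
\]
In Sections \ref{sec-tight} and \ref{sec-robust}, constants depend only on $d,\Omega,\alpha$. For $x\in[-\infty,\infty)$ set
\[
\Theta_x(\varphi)=\E\max\big(x,\max_v\varphi_v\big).
\]
Finally, let $\mu=\mu(s)$ be the expected maximum of the $b$-ary BRW with $n$ generations whose steps in generation $j$ are independent $N(0,s_j)$ variables. The aim of this section is the following estimate.

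\begin{prop}\label{prop-apriori}
Let $s$ be admissible, and let $\varphi$ be a centered Gaussian field on $A\subseteq V_{2^n}$ with maximum $M$.

(a) Suppose that $\var\varphi_v\le\psi(n)+\theta(0)$ and $\frac12\E(\varphi_u-\varphi_v)^2\le\psi(n)-\psi(\ell)+\theta(\bar\ell)$, where $\|\theta\|\le\alpha$. Then $\E(M-\mu-y)_+\le Ce^{-cy}$ for $y\ge0$. Moreover, for each $x\in\mathbb R$, $\E(M-\mu-x)_+\to0$ as $|A|/b^n\to0$, uniformly in $n,s,\varphi$.

(b) If $\varphi\in\G_\alpha$, then $\P(|M-\mu|\ge y)\le Ce^{-cy}$. In particular $|\Theta_x(\varphi)-\max(x,\mu)|\le C$ for all $x$.
\end{prop}

We will use that the maximum $H_n$ of the BRW with $s\equiv1$ satisfies \cite{ABR}
\begin{equation}\label{hom}
\E H_n=\gamma n-\tfrac3{2\gamma}\log n+O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-tight}]
Let $n=\lceil\log_2N\rceil$, extend $\psi_N$ with slope $1$, and define $s$ by $\psi(j)=\psi_N(j\log2)/\log2$. Note that $\ell=t/\log2+O(1)$. After enlarging $\alpha$, the vector $s$ is admissible, (a) applies to $\varphi_N$, and (b) applies to its restriction to $V_N^{1/10}$. So $M_N-\mu$ has exponential tails. The last assertion follows from \eqref{hom}.
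\end{proof}

\subsection{Branching random walk}

We recall three standard tools. The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT} states that of two Gaussian vectors with equal means, the one whose increments have larger variances has the larger expected maximum. Adding a coordinate equal to $x$, we get for centered fields
\begin{equation}\label{SF}
\Theta_x(\varphi)\le\Theta_x(\varphi')\quad\text{if }\var\varphi_v\le\var\varphi'_v\text{ and }\E(\varphi_u-\varphi_v)^2\le\E(\varphi'_u-\varphi'_v)^2\text{ for all }u,v.
\end{equation}

Log-concavity is preserved by marginals and convolutions. A log-concave law on $\mathbb R$ with mean $m$ and variance $\sigma^2$ gives mass at least $1/e$ to each side of $m$, and has density at most $C\sigma^{-1}e^{-c|x-m|/\sigma}$. See \cite[Section 5]{LV}.

Write $A\preceq B$ (the dispersive order) if the quantile function of $B$ minus that of $A$ is nondecreasing. This order ignores shifts. It is preserved by weak limits, and by replacing each variable with the maximum of $b$ independent copies. It is also preserved by adding to both sides an independent variable with a log-concave density \cite[Theorem 3.B.8]{SS}. In particular,
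\begin{equation}\label{disp}
A\preceq B\ \Longrightarrow\ A+\sigma\phi\preceq B+\sigma'\phi,\quad\text{if $\sigma=\sigma'$, or if $0\le\sigma\le\sigma'$ and $A$ is log-concave.}
\end{equation}

Let $X_k(v)$ be the position of the ancestor of $v$ in generation $k$, and let $\nu_k=\E\max X_k$. We identify the leaves with $V_{2^n}$ through dyadic cubes, so that $\Cov(X_n(u),X_n(v))\le\psi(\ell)$. Set $W_n=0$ and $U_k=W_k+\sqrt{s_k}\phi$, and let $W_{k-1}$ be the maximum of $b$ independent copies of $U_k$. Then $W_0$ has the law of $\max X_n$. Let $\mu_k=\E W_k$, so that $\mu_0=\mu$.

\begin{lemma}\label{lem-basic}
Let $s$ be admissible. Then $U_k$ and $W_{k-1}$ have log-concave densities with variances in $[c,C]$, and $0\le\mu_{k-1}-\mu_k\le\gamma\max_j\sqrt{s_j}$. Moreover,
\begin{equation}\label{rough}
\mu_0\ge\nu_k+\mu_k,\qquad|\nu_k-\gamma k|+|\mu_{n-k}-\gamma k|\le C\Lambda(k).
\end{equation}
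\end{lemma}

\begin{proof}
If a density $F'$ is log-concave, so is $bF^{b-1}F'$. Hence all these densities are log-concave, and they are bounded by $b/\sqrt{s_k}$. From $H_0\preceq H_1$ we get $H_j\preceq H_{j+1}$. The gain in mean from taking the maximum of $b$ copies is $\int_0^1(q-q^b)\,dQ(q)$, where $Q$ is the quantile function, so it is monotone in $\preceq$. Thus $\E H_{j+1}-\E H_j$ increases, and by \eqref{hom} it is at most $\gamma$. By \eqref{disp}, $U_k\preceq\max_j\sqrt{s_j}\,(H_{n-k}+\phi)$, which bounds $\mu_{k-1}-\mu_k$. Since $\mu_{k-1}-\mu_k\ge\frac12\E|U_k-\mu_k|$, log-concavity gives the variance bounds.

Following the best particle of generation $k$ gives $\mu_0\ge\nu_k+\mu_k$. The usual bound for a maximum of $b^k$ Gaussians gives $\nu_k\le\gamma\sqrt{k\psi(k)}\le\gamma k+C\Lambda(k)$. With $k'=(k-\lceil2\alpha\Lambda(k)\rceil)_+$ we have
\begin{equation}\label{kprime}
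\psi(k)-\psi(j)\ge(k'-j)_+\qquad(0\le j\le k),
\end{equation}
so Sudakov--Fernique gives $\nu_k\ge\E H_{k'}\ge\gamma k-C\Lambda(k)$. The last $k$ generations are treated in the same way.
\end{proof}

\subsection{The path of the highest particle}\label{sec-spine}

Let $\eta_1,\dots,\eta_n$ be the steps leading to the highest leaf. Put $u_k=\eta_k+\dots+\eta_n$, $u_{n+1}=0$ and $y_k=u_k-\mu_k$. Let $F_k$ be the distribution function of $U_k$. A leaf is the highest exactly when, in each generation, it beats the $b-1$ sibling subtrees. Hence $\eta$ has the log-concave density
\begin{equation}\label{density}
b^n\prod_{k=1}^nF_k(u_k)^{b-1}
\end{equation}
with respect to the law of a vector $\eta^0$ of independent $N(0,s_k)$ variables. For such densities, Harg\'e's inequality \cite{Harge} states that $\E\Phi(\eta-\E\eta)\le\E\Phi(\eta^0)$ for every convex $\Phi$. Together with Doob's inequality and $\var u_1\le C$, it gives for $T\ge1$
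\begin{equation}\label{conc}
\E\max\{(u_k-\E u_k)^2:\ k\le2T+1\text{ or }k\ge n+1-2T\}\le CT .
\end{equation}

Let $J_k=(b-1)F_k'(u_k)/F_k(u_k)$ and $w_k=\E J_k\ge0$. By Lemma~\ref{lem-basic}, $J_k\le Ce^{-cy_k}$ when $y_k\ge0$. Let $z\in\mathbb R^{n+1}$ with $z_{n+1}=0$, and let $\chi$ be a bounded Lipschitz function of $(u_k)$. Integration by parts in the direction $z$ gives
\begin{equation}\label{ibp}
\E\Big[\chi\sum_kz_kJ_k\Big]=\E[\chi\mathcal L]-\E\,\partial_z\chi,\qquad\text{where }\mathcal L=\sum_k(z_k-z_{k+1})\frac{\eta_k}{s_k}.
\end{equation}
Here $\var\mathcal L\le\alpha\sum_k(z_k-z_{k+1})^2$ by Harg\'e's inequality. Taking $\chi=1$ shows that $\E\mathcal L=\sum z_kw_k$. In particular,
\[
\beta_j:=\E\eta_j/s_j=w_1+\dots+w_j
\]
is nondecreasing in $j$. Differentiating the maximum gives $\partial\mu/\partial\sqrt{s_j}=\sqrt{s_j}\beta_j$, that is, $\partial\mu/\partial s_j=\beta_j/2$.

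\begin{prop}\label{prop-beta}
If $s$ is admissible, then $\sum_{j\le k}\big(|\beta_j-\gamma|+|\beta_{n+1-j}-\gamma|\big)\le C\Lambda(k)$ for all $k\le n$.
\end{prop}

The proof rests on the fact that $\beta$ barely grows where $\E y_k$ is large.

\begin{lemma}\label{lem-local}
There is $C_0$ with the following property. Let $T\ge1$, and let $z\ge0$ satisfy $z_1=z_{n+1}=0$ and $|z_k-z_{k+1}|\le1$. Suppose that $z$ is supported in $[1,2T+1]$ or in $[n+1-2T,n]$, and that $\E y_k\ge C_0\sqrt T$ whenever $z_k>0$. Then $\sum z_kw_k\le C\sqrt T$.
\end{lemma}

\begin{proof}
Let $Y=\min\{y_k/\sqrt T:z_k>0\}$ and $\chi=\min(1,(2-Y)_+)$. By \eqref{conc}, $\E\chi\le1/2$ if $C_0$ is large. Also $|\partial_z\chi|\le\max z/\sqrt T\le2\sqrt T$. Where $\chi<1$ we have $Y>1$, and so $\sum z_kJ_k\le CT^2e^{-c\sqrt T}\le C$. Now \eqref{ibp} yields
\[
\sum z_kw_k\le C+\E\chi\,\E\mathcal L+\sqrt{\var\mathcal L}+2\sqrt T\le\tfrac12\sum z_kw_k+C\sqrt T.\qedhere
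\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-beta}]
Put
\[
R_k=\sum_{j\le k}s_j(\gamma-\beta_j)=\gamma\psi(k)-\E(u_1-u_{k+1}),\qquad R_k^*=\sum_{j>n-k}s_j(\beta_j-\gamma)=\E u_{n+1-k}-\gamma\psi^*(k).
\]
Since $\gamma-\beta_j$ changes sign at most once, it suffices to show that $|R_k|+|R_k^*|\le C\Lambda(k)$. We have $\E(u_1-u_{k+1})\le\nu_k$ and $\E u_{n+1-k}\ge\mu_0-\nu_{n-k}\ge\mu_{n-k}$. So \eqref{rough} gives $R_k,R_k^*\ge-C\Lambda(k)$. It also gives $|R_n|=|R_n^*|\le C\Lambda(n)$ and, for $1\le k<n$,
\begin{equation}\label{height}
\E y_{k+1}\ge R_k-C\Lambda(k),\qquad\E y_{n+1-k}\ge R_k^*-C\Lambda(k).
\end{equation}

Let $C_1$ be a large constant and suppose that $R_K>C_1\Lambda(K)$. Let $k_0<K<k_1$ be the nearest indices at which $R\le C_1\Lambda$, and let
\[
p=\frac{\psi(K)-\psi(k_0)}{\psi(k_1)-\psi(k_0)}\le\frac{\psi(K)}{\psi(k_1)}\le\frac{\alpha^2K}{k_1}.
\]
As a function of $\psi(k)$, the slope of $R$ drops by $w_{k+1}$ at $k$. Therefore
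\begin{equation}\label{green}
R_K=(1-p)R_{k_0}+pR_{k_1}+\sum_kG(k)w_{k+1},
\end{equation}
where $G(k)=(1-p)(\psi(k)-\psi(k_0))_+$ for $k\le K$, and $G(k)=p(\psi(k_1)-\psi(k))_+$ for $k\ge K$. By concavity of $\Lambda$, the first two terms add up to at most $C_1(1+\alpha^2)\Lambda(K)$.

For $T=1,2,4,\dots$ let $\pi_T$ be the tent function on $[T/2,2T]$ with $\pi_T(T)=1$. These functions sum to $1$ on $[1,\infty)$. Since $G(k)\le C\min(k,K)$ and $|\Delta G(k)|\le C\min(1,K/k)$, the increments of $G\pi_T$ are at most $C\min(1,K/T)$ in absolute value. On its support, \eqref{height} gives $\E y_{k+1}\ge(C_1-C)\sqrt{T/2}\ge C_0\sqrt T$. By Lemma~\ref{lem-local}, the sum in \eqref{green} is at most $C\sum_T\min(1,K/T)\sqrt T\le C\sqrt K$. Hence $R_K\le C\Lambda(K)$.

As a function of $\psi^*(k)$, the slope of $R^*$ drops by $w_{n+1-k}$ at $k$. So the same argument bounds $R^*$.
\end{proof}

Suppose that $s$ and $s+e$ are admissible and $|e_j|\le\Delta\theta(j)+\Delta\theta(n+1-j)$. Integrating $\partial\mu/\partial s_j=\beta_j/2$ along the segment between them, and summing by parts, we deduce from Proposition~\ref{prop-beta} that
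\begin{equation}\label{perturb}
\Big|\mu(s+e)-\mu(s)-\frac\gamma2\sum_je_j\Big|\le C\|\theta\|.
\end{equation}

\subsection{Comparison with the modified branching random walk}

Let $\rho(x)=\prod_{i=1}^d(1-|x_i|)_+$. Let $Y_1,\dots,Y_n$ be independent centered Gaussian fields on $V_{2^n}$ with covariances $\rho_j(u-v)=\rho(2^{j-n}(u-v))$. We call $S=\sum_j\sqrt{s_j}Y_j$ the modified BRW (MBRW); it is a version of the field introduced in \cite{BZ}. We have $\rho_j=0$ for $j>\ell$ and $1-\rho_j\le d2^{j-\ell}$ for $j\le\ell$. Hence, for every $e\in\mathbb R^n$,
\begin{equation}\label{layers}
\Big|\sum_je_j\rho_j(u-v)-\sum_{j\le\ell}e_j\Big|\le2d\max_j|e_j|.
\end{equation}

\begin{lemma}\label{lem-second}
Let $s_1,\dots,s_n\ge0$ be arbitrary, let $\zeta_v$ be i.i.d.\ and independent of $X$ and $S$, and let $x\in\mathbb R$. Let $p>0$ and $q$ be the probabilities that $X_n(v)+\zeta_v\ge x$ for at least one and at least two leaves, respectively. Then for $A\subseteq V_{2^n}$,
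\[
\P\Big(\max_{v\in A}(S_v+\zeta_v)\ge x\Big)\ge\Big(\frac{|A|}{b^n}\Big)^2\frac{p^2}{p+2b^2q}.
\]
\end{lemma}

\begin{proof}
Let $p_j(y)$ be the probability that a BRW particle at $y$ in generation $j$ has a descendant leaf with $X_n+\zeta\ge x$. Put
\[
\tilde p_j(y)=\E p_j(y+\sqrt{s_j}\phi),\qquad\kappa_j=\frac1b\sum_{i=0}^{b-1}(1-\tilde p_j)^i,
\]
so that $p_{j-1}=b\kappa_j\tilde p_j$. Write $S_{j,v}=\sum_{i\le j}\sqrt{s_i}Y_i(v)$, and define
\[
\Pi_{j,v}=\prod_{i\le j}\kappa_i(S_{i-1,v}),\qquad\Phi_v=\Pi_{n,v}\one\{S_v+\zeta_v\ge x\}.
\]
Backward induction gives $\E[\Phi_v\mid Y_1,\dots,Y_j]=b^{j-n}\Pi_{j,v}\,p_j(S_{j,v})$. In particular $\E\Phi_v=b^{-n}p$.

There are at most $b^{2n-j+1}$ ordered pairs with $\ell(u,v)=j<n$. For such a pair, $\Phi_u$ and $\Phi_v$ are independent given $Y_1,\dots,Y_j$. By Cauchy--Schwarz, and dropping $v$ from the notation,
\[
\sum_{u\ne v}\E\Phi_u\Phi_v\le\sum_{j<n}b^{j+1}\E\big[\Pi_j^2p_j(S_j)^2\big]=b^{n+1}\E\Big[\Phi\sum_{j<n}\Pi_jp_j(S_j)\Big]\le2b^{n+2}\E[\Phi(1-\Pi_n)].
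\]
In the last step the sum telescopes, because $p_j\le b\tilde p_{j+1}\le2b(1-\kappa_{j+1})$. By the inequality of arithmetic and geometric means, $\kappa_j^2\ge(1-\tilde p_j)^{b-1}$. So $b^n\E[\Phi\Pi_n]$ is at least the probability $p-q$ that exactly one leaf reaches $x$. The last display is therefore at most $2b^2q$. Now apply $\P(Z>0)\ge(\E Z)^2/\E Z^2$ to $Z=\sum_{v\in A}\Phi_v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-apriori}]
Define $\theta_0$ by $\theta_0(0)=0$ and $\Delta\theta_0=\min(2\Delta\theta,1/(2\alpha))$. By \eqref{norm}, $2\theta\le\theta_0+C_2$ for a constant $C_2$. The vectors
\[
s^+=s+D\theta_0+(0,\dots,0,C_2),\qquad s^-=s-D\theta_0
\]
are admissible with a larger $\alpha$, and $\mu(s^\pm)=\mu+O(1)$ by \eqref{perturb}.

(a) By \eqref{SF} we may replace $\varphi$ by the restriction to $A$ of the BRW $X^+$ with variances $s^+$. The first claim then follows from Lemma~\ref{lem-basic}. For the second, let $\mathcal N$ count the leaves with $X_n^+\ge\mu+x$. By Lemma~\ref{lem-basic} and \eqref{perturb}, $\max_v(X^+_n(v)+\phi_v)-\mu$ is bounded in $L^1$. It is at least $x$ plus the maximum of $\mathcal N$ independent standard Gaussians, so $\mathcal N$ is uniformly tight. By symmetry of the tree, for every $T$,
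\[
\P\big(\max_AX_n^+\ge\mu+x\big)\le\P(\mathcal N>T)+T|A|/b^n .
\]
The claim follows by Cauchy--Schwarz.

(b) The upper tail is given by (a), applied with $2\theta$. The distribution function $F$ of the maximum of a Gaussian vector is log-concave. Hence
\begin{equation}\label{left}
F(x)\le1-c\ \text{ and }\ F(x+C)\ge1-c/2\quad\text{imply}\quad F(x-y)\le e^{-c'y}\ \text{ for }y\ge0.
\end{equation}
Let $S^-$ be the MBRW with variances $s^-$. Lemma~\ref{lem-second} gives $\P(\max_AS^-\ge\mu(s^-))\ge c$. By \eqref{layers}, part (a) applies to $S^-$ with $s^-$ in place of $s$. So \eqref{left} gives $\E\max_AS^-\ge\mu-C$.

The function $E(\sigma)=\E\max_v(\varphi_v+\sigma\phi_v)$ is convex. For a large constant $\sigma$, Sudakov--Fernique and \eqref{layers} give $E(\sigma)\ge\E\max_AS^-$, while (a) gives $E(2\sigma)\le\mu+C$. Thus $\E M\ge2E(\sigma)-E(2\sigma)\ge\mu-C$. It follows that $\E|M-\mu|\le C$, and \eqref{left} gives the lower tail.
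\end{proof}

\section{Stability of the law of the maximum}\label{sec-robust}

Here we show that the norm $\|\cdot\|$ controls the whole law of the maximum.

\begin{prop}\label{prop-stable}
Let $\varphi,\varphi'\in\G_\alpha$ have the same index set, and let $|\Cov(\varphi_u,\varphi_v)-\Cov(\varphi'_u,\varphi'_v)|\le\theta(\bar\ell)$ for an envelope $\theta$. Then $\sup_x|\Theta_x(\varphi)-\Theta_x(\varphi')|\le C\|\theta\|^{1/2}$.
\end{prop}

We first treat uniformly small errors.

\begin{lemma}\label{lem-noise}
Let $\varphi'\in\G_\alpha$ and $\eps\le1$. Let $\varphi$ be a centered Gaussian field on the same set with $|\var\varphi_v-\var\varphi_v'|\le\eps^2$ and $\Cov(\varphi_u,\varphi_v)\ge\Cov(\varphi'_u,\varphi'_v)-\eps^2$. Then $\Theta_x(\varphi)\le\Theta_x(\varphi')+C\eps$.
\end{lemma}

\begin{proof}
Let $E(\lambda)=\Theta_x((\varphi'_v+2\lambda\phi_v)_v)$. By \eqref{SF}, $\Theta_x(\varphi)\le E(\eps)$. The function $E$ is convex, and $E(1)-E(0)\le C$ by Proposition~\ref{prop-apriori}(b).
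\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-stable}]
Let $\tau=\|\theta\|^{1/2}$. By Proposition~\ref{prop-apriori}(b) we may assume that $\tau>0$ is small. Let $\theta_1$ be the envelope that places $\varphi$ in $\G_\alpha$, and let $\vartheta=\theta_1+\theta/\tau^2$, so that $\|\vartheta\|\le\alpha+1$. With $(Y_j)$ independent of $\varphi$, define for $|\lambda|\le1$
\[
\varphi^\lambda=\sqrt{1-\tau^2}\,\varphi+\sum_j\Big(\tau\sqrt{s_j}+\lambda\frac{(D\vartheta)_j}{\sqrt{s_j}}\Big)Y_j .
\]
Expanding the squares and using \eqref{norm} and \eqref{layers}, we get
\begin{equation}\label{family}
\big|\Cov(\varphi_u^\lambda,\varphi_v^\lambda)-\Cov(\varphi_u,\varphi_v)+2\tau\lambda\vartheta(\bar\ell)\big|\le\tau^2\theta_1(\bar\ell)+C(\tau^2+\lambda^2).
\end{equation}
Hence $\varphi^\lambda\in\G_C$. The convex function $\lambda\mapsto\Theta_x(\varphi^\lambda)$ therefore has bounded oscillation on $[-1,1]$, and so it is $C$-Lipschitz on $[-\frac12,\frac12]$.

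By \eqref{family}, the covariances of $\varphi$ and $\varphi'$ lie between those of $\varphi^\tau$ and $\varphi^{-\tau}$, up to $C\tau^2$. All four fields have the same variances up to $C\tau^2$. By Lemma~\ref{lem-noise}, both $\Theta_x(\varphi)$ and $\Theta_x(\varphi')$ lie in $[\Theta_x(\varphi^{-\tau})-C\tau,\,\Theta_x(\varphi^\tau)+C\tau]$, an interval of length $O(\tau)$.
\end{proof}

\begin{cor}\label{cor-stable}
Assume (i). For all $\alpha,\eps>0$ there are $j_0,\eps'>0$, independent of $n$, with the following property. Suppose the covariances of $\varphi,\varphi'\in\G_\alpha$ differ by at most $\alpha\omega(\bar\ell)$ for all pairs, and by at most $\eps'$ when $\bar\ell\le j_0$. Then $\sup_x|\Theta_x(\varphi)-\Theta_x(\varphi')|\le\eps$.
\end{cor}

\begin{proof}
For $m\le j_0$, the difference is bounded by $\theta(\bar\ell)$, where
\[
\theta(k)=\eps'+\alpha\sum_{j\le k}\Delta\omega(j\vee m)+\alpha\,\omega(m)\min(1,k/j_0).
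\]
The norm of the middle term tends to $0$ as $m\to\infty$, by dominated convergence. The norm of the last term is at most $\alpha\omega(m)\Lambda(j_0)/j_0$, which tends to $0$ as $j_0\to\infty$.
\end{proof}

\section{Proofs of the convergence statements}\label{sec-conv}

Assume (i) and (B.0)--(B.3), and define $n,s,\psi$ from $N$ as in the proof of Theorem~\ref{thm-tight}. We begin with two reductions.

First, we may assume that $\omega(t)\to\infty$. Indeed, we can add to $\omega$ the envelope $\sum_i\min(1,t/k_i)$, where the integers $k_i$ satisfy $\Lambda(k_i)/k_i\le2^{-i}$.

Second, we may assume that $\psi(j)$ converges to some $\psi_\infty(j)$ as $N\to\infty$, for each $j$. To see this, let $\psi_\infty$ be any subsequential limit. Applying (B.1) and (B.3) to a pair at distance $2^{-j-1}N$ near the center of $V_N$ shows that $|\psi(j)-\psi_\infty(j)|\le C\omega(j)$ for large $N$. This holds for all $j\le J$ if $J=J(N)\le n/4$ tends to infinity slowly enough. Replace $\psi(j)$ by $\psi_\infty(j)$ for $j\le J$, and by $\psi(j)+(\psi_\infty(J)-\psi(J))(2-j/J)_+$ for $j\ge J$. This changes $\psi(j)$ by at most $C\omega(\bar j)$, and it preserves admissibility by \eqref{norm}.

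\subsection{The approximating field}

The construction follows \cite[Section 4.1]{DRZ}. Fix a small $\delta>0$, on which constants may now depend, and let $K=2^k$. In this section $o(1)$ refers to letting $N\to\infty$ and then $k\to\infty$. Estimates hold for large $k$, and for $N$ large in terms of $k$.

Choose $m$ with $K\le(1-\delta)N/(K2^m)<2K$, and let $L$ be the integer part of this ratio. Then $m=n-2k+O(1)$. The \emph{cells} are the sets $\{v\in V_N:\lfloor Kv/N\rfloor=i\}$, for those $i$ with $(i+[0,1]^d)/K\subseteq[2\delta,1-2\delta]^d$. Let $z_i$ be the lowest corner of cell $i$, and let $A$ be the set of points
\[
v=z_i+Lw+u,\qquad w\in V_{2^m},\quad u\in V_{\lfloor(1-\delta)L\rfloor}.
\]
Points with the same $(i,w)$ form a \emph{block}. We have $|V_N\setminus A|\le7d\delta N^d$. Points of $A$ in different cells are at distance at least $cN/K$, and points in different blocks are at distance at least $cK$.

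Suppose $v'$ is uniform in a cube whose side is of order $2^{n-j}$ and whose distance from $v$ is $O(2^{n-j})$. Then $|\ell(v,v')-j|$ has an exponential tail. So in the bulk,
\begin{equation}\label{average}
\text{the average over $v'$ of }\Cov(\varphi_{N,v},\varphi_{N,v'})\text{ equals }\psi(j)+O(\omega(\bar j)).
\end{equation}
Put $B=\omega(k)$ and $r=\lceil C_3\omega(k)\rceil$, with $C_3$ a large constant. We use three independent ingredients.
\begin{enumerate}
\item \emph{The coarse field.} By (B.1), (B.3) and dominated convergence, the covariance matrix of the cell averages of $\varphi_N$ converges to the matrix $\Sigma$ of the corresponding averages of $h$. By \eqref{average}, $\Sigma_{ii}=\psi_\infty(k)+O(\omega(k))$. Let $(\xi_i^c)$ be centered Gaussian with covariance $\Sigma$, after raising the diagonal entries to $\psi_\infty(k+r)+f(i/K)-B$. Its law does not depend on $N$.
\item \emph{The middle field.} Let $S^i$ be independent MBRWs on $V_{2^m}$, whose $j$th variance is $s_{k+j}$ if $r<j\le m-r$, and $0$ otherwise.
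\item \emph{The local field.} Let $(\zeta_u^0)_{u\in V_L}$ be the restriction of $\varphi_N$ to a translate of $V_L$ at the center of $V_N$, minus its average. By \eqref{average}, $\var\zeta_u^0=\psi^*(k)+O(\omega(k))$. Since $g_N(0)=\psi(n)+O(1)$, we can choose $a_u\ge0$ so that $\zeta_u=\zeta_u^0+a_u\phi$ has variance $g_N(0)-\psi(k+m-r)-B$. Let $\zeta^{i,w}$ be independent copies of $\zeta$.
\end{enumerate}
For $\sigma=(\sigma_1,\sigma_2)$ and $v\in A$ set
\[
\xi_v^\sigma=\xi_i^c+\sigma_1\phi_i+S^i_w+\sigma_2\phi_{i,w}+\zeta_u^{i,w}.
\]
We write $\xi$ for $\xi^\sigma$ with $\sigma=(\sqrt B,\sqrt B)$.

\begin{lemma}\label{lem-approx}
If $|\sigma_1-\sqrt B|\le3$ and $|\sigma_1^2+\sigma_2^2-2B|\le2$, then $|\Cov(\xi_v^\sigma,\xi^\sigma_{v'})-\psi(\ell)|\le C\omega(\bar\ell)$ on $A$. For each fixed $j_0$, the covariances of $\xi$ and $\varphi_N$ differ by $o(1)$, uniformly over pairs with $\bar\ell\le j_0$.
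\end{lemma}

\begin{proof}
\emph{Different cells.} Here $\ell\le k+C$ and the covariance is $\Sigma_{ii'}$. The first claim follows from (B.1), using \eqref{average} for adjacent cells. The second follows from (B.3) and the continuity of $h$.

\emph{Same cell, different blocks.} Here $\bar\ell\ge k-C$, and $|v-v'|$ is of order $L|w-w'|$. By \eqref{layers} the covariance is $\psi(\ell)+O(r+B)=\psi(\ell)+O(\omega(k))$.

\emph{Same block.} Changing $\sigma$ changes the covariance by at most $2$. By (B.2) and the continuity of $f$,
\[
\Cov(\xi_v,\xi_{v'})=\Cov(\varphi_{N,v},\varphi_{N,v'})-\tfrac12(a_u-a_{u'})^2+o(1).
\]
Moreover $(a_u-a_{u'})^2\le|\var\zeta_u^0-\var\zeta_{u'}^0|\le C\omega(k)$. Up to $o(1)$ and a term independent of $u$, $\var\zeta_u^0$ is the average of $2(g_N(0)-g_N(z))$ over $z\in u-V_L$, and each of these terms is $O(k)$. Therefore
\begin{equation}\label{microerror}
(a_u-a_{u'})^2\le C\min\big(\omega(k),\,k|u-u'|/K\big)+o(1).
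\end{equation}
This is $o(1)$ if $\bar\ell\le j_0$, and bounded if $|u-u'|\le K/k$. Otherwise $\bar\ell\ge k/2$, so that $\omega(k)\le2\omega(\bar\ell)$.
\end{proof}

By Corollary~\ref{cor-stable},
\begin{equation}\label{first}
\sup_x|\Theta_x(\varphi_N|_A)-\Theta_x(\xi)|=o(1).
\end{equation}
Next, let $\hat\xi^\sigma$ and $\hat\xi$ be obtained by replacing each MBRW $S^i$ with a BRW having the same variances. Write $\hat M=\max\hat\xi$.

\begin{lemma}\label{lem-tree}
We have $\E|\hat M-\mu|\le C$ and $\P(\hat M\ge\mu+y)\le Ce^{-cy}$. For each $x\in\mathbb R$, $\Theta_{\mu+x}(\xi)-\Theta_{\mu+x}(\hat\xi)=o(1)$.
\end{lemma}

\begin{proof}
Condition on $(\xi_i^c+\sigma_1\phi_i)_i$. Let $p_i$ and $q_i$ be the probabilities that $\hat\xi^\sigma$ reaches the level $y$ in at least one and at least two blocks of cell $i$. Let $p_i'$ be the analogue of $p_i$ for $\xi^\sigma$. By Lemma~\ref{lem-second}, $p_i'\ge\max(cp_i,\,p_i-Cq_i)$. The cells are conditionally independent, and $1-\prod(1-x_i)$ is comparable to $\min(1,\sum x_i)$ for $x_i\in[0,1]$. Hence
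\begin{equation}\label{twosided}
\P(\max\xi^\sigma\ge y)\ge c\,\P(\max\hat\xi^\sigma\ge y),\qquad\P(\max\xi\ge y)\ge\P(\hat M\ge y)-C\,\P(\hat M_2\ge y).
\end{equation}
Here $\hat M_2$ is the maximum over cells of the second largest block maximum of $\hat\xi$ in the cell. In the other direction, \eqref{layers} and \eqref{SF} give, for a constant $C_4$,
\begin{equation}\label{other}
\Theta_y(\xi^{\sigma'})\le\Theta_y(\hat\xi^\sigma)\qquad\text{if }(\sigma_1')^2=\sigma_1^2+C_4,\quad(\sigma_2')^2=\sigma_2^2-C_4 .
\end{equation}
Combine these bounds with Lemma~\ref{lem-approx} and Proposition~\ref{prop-apriori}(b). We obtain the upper tail of $\hat M$, and also
\[
|\Theta_y(\hat\xi^\sigma)-\max(y,\mu)|\le C\quad\text{for all }y,\qquad\text{if }|\sigma_1-\sqrt B|\le2\text{ and }|\sigma_1^2+\sigma_2^2-2B|\le2.
\]
In particular $\max\hat\xi^\sigma-\mu$ is bounded in $L^1$ for these $\sigma$.

Let $\sigma,\sigma'$ lie within $O(B^{-1/2})$ of $(\sqrt B,\sqrt B)$, on a common centered circle of squared radius $2B$ or $2B+1$. The line through them stays in the above region for a distance $1$ on each side of their midpoint. Since $\Theta_y(\hat\xi^\sigma)$ is convex in $\sigma$,
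\begin{equation}\label{chord}
\sup_y|\Theta_y(\hat\xi^\sigma)-\Theta_y(\hat\xi^{\sigma'})|\le CB^{-1/2}=o(1).
\end{equation}
With \eqref{other}, this gives $\Theta_y(\xi)\le\Theta_y(\hat\xi)+o(1)$.

Now let $M'$ and $M''$ be the maxima obtained from $\hat\xi$ by adding an independent standard Gaussian to each cell and to each block, respectively. By \eqref{chord}, $\E M''-\E M'=o(1)$. Couple them by giving the best block of each cell the Gaussian of that cell. Then $M''\ge\max(M',\hat M_2+\phi)$, with $\phi$ independent of $(M',\hat M_2)$. So $\E(\hat M_2+\phi-M')_+=o(1)$. Since $M'-\mu$ is tight, $\hat M_2-\mu\to-\infty$ in probability. Integrating the second bound in \eqref{twosided} over $y\ge\mu+x$, and using dominated convergence, we get $\Theta_{\mu+x}(\xi)\ge\Theta_{\mu+x}(\hat\xi)-o(1)$.
\end{proof}

\subsection{Convergence in law}

Let $G$ be a standard Gumbel variable. A law is of \emph{Gumbel type} if it is the law of $G/\gamma+Z$ with $Z$ independent of $G$. This class is closed under weak limits, because the shifts of a convergent sequence are tight. The next proposition is proved in the Appendix.

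\begin{prop}\label{prop-BRW}
Let $\Omega(t)=o(t)$. Consider a sequence of admissible vectors $s$, with a common $\alpha$ and lengths $n\to\infty$, such that each $s_j$ converges. Let $\zeta_v$ be i.i.d.\ copies of the maximum of a centered Gaussian vector, which may vary along the sequence but has uniformly bounded variances. Then $\max_v(X_n(v)+\zeta_v)$, suitably centered, converges to a law of Gumbel type.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main} when (i) holds]
Fix $\delta$ and $k$. Then $\hat M$ is the maximum of the variables $\xi_i^c+\sqrt B\phi_i+W_{i,a}$, where $1\le a\le b^r$. The $W_{i,a}$ are i.i.d.\ and of the form in Proposition~\ref{prop-BRW}, with variances $s_{k+r+1},\dots,s_{k+m-r}$ and with $\zeta_v$ a maximum over $b^r$ blocks. So $\hat M$, suitably centered, converges as $N\to\infty$ to a law $\nu_{\delta,k}$. This law is of Gumbel type, since $\max_i(x_i+G_i/\gamma)$ has the law of $(G+\log\sum e^{\gamma x_i})/\gamma$.

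Apply Proposition~\ref{prop-apriori}(a) to $V_N\setminus A$; its constants come from (B.0) and do not depend on $\delta$. Together with \eqref{first} and Lemma~\ref{lem-tree}, it gives for every $x$
\begin{equation}\label{final}
\lim_{\delta\to0}\limsup_{k\to\infty}\limsup_{N\to\infty}\big|\E(M_N-\mu-x)_+-\E(\hat M-\mu-x)_+\big|=0 .
\end{equation}
Let $Z$ and $Z'$ be two subsequential limits of $M_N-\mu$. Along further subsequences, $\hat M-\mu$ converges to translates of $\nu_{\delta,k}$. The expectations in \eqref{final} converge too, by the exponential tails. Convergence of the convex functions $x\mapsto\E(\,\cdot-x)_+$ at rational points implies weak convergence. Hence, for suitable $\delta_j\to0$ and $k_j\to\infty$, both $Z$ and $Z'$ are limits of translates of $\nu_{\delta_j,k_j}$. So their laws are translates of each other, and are of Gumbel type. Since $M_N-\mu$ is uniformly integrable, $M_N-\E M_N$ converges in law. In the original units the limit has the stated form.

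Finally, two sequences with the same $f$ and $h$ can be interleaved into one that satisfies (B.0)--(B.3). So their limits agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-test} when the integral converges]
By Fubini, (i) holds with $\Omega\equiv1$. By Theorem~\ref{thm-main}, it only remains to show that $M_N-m_N$ converges. We do so by approximating $\varphi_N$ with fields covered by \cite{DRZ}.

Keep $\delta,K,r$ as above, and let $I=[2\delta,1-2\delta]^d$. For $x,y\in I$ let $h_K(x,y)$ be the average of $h$ over $(x+[0,\frac1K]^d)\times(y+[0,\frac1K]^d)$. This kernel is continuous, and it is positive semidefinite as a limit of covariances. Let $\zeta^\infty$ be the limit in law of $\zeta^0$ as $N\to\infty$, taken with $L=K$ and extended by zero to $\mathbb Z^d$. Then $\tilde g(z)=K^{-d}\sum_u\E\zeta^\infty_u\zeta^\infty_{u+z}$ is positive definite. By \eqref{average}, the numbers
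\[
a(x)^2=k+r+f(x)-h_K(x,x),\qquad a'=k+r+g(0)-\tilde g(0)
\]
lie in $[0,C\omega(k)]$. For $u,v\in NI\cap\mathbb Z^d$ put $x=u/N$, $y=v/N$ and $z=u-v$. Let $\varphi'_N$ have covariance
\[
h_K(x,y)+a(x)a(y)\rho(K(x-y))+\int_{k+r}^{\log_2N-k-r}\rho(2^t(x-y))\,dt+\tilde g(z)+a'\rho(z/K).
\]
For fixed $\delta$ and $k$ this is logarithmic up to a bounded error on the whole cube, and it converges at both extreme scales. So $\varphi_N'$ satisfies (A.0)--(A.3) of \cite{DRZ}, and in the original units $\max\varphi_N'-m_N$ converges in law.

We now compare $\varphi'_N$ with $\varphi_N$. If $|z|\ge N/K$, only $h_K$ contributes. If $K\le|z|<N/K$, the covariance is $\ell+O(\omega(k))$. If $|z|<K$, the first three terms add up to $\log_2N-k-r+f(x)+O(|z|/K)+o(1)$. In this last range, with $\Gamma(z)=g(0)-g(z)=\log_2(1+|z|)+O(\omega(k))$, we have both
\[
\tilde g(z)=\rho(z/K)\big(k-\Gamma(z)+O(\omega(k))\big)\quad\text{and}\quad\tilde g(0)-\tilde g(z)=\Gamma(z)+O(k|z|/K).
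\]
So the last two terms add up to $k+r+g(z)$, with an error of the form \eqref{microerror}. Thus $\varphi_N'$ has both properties in Lemma~\ref{lem-approx}, and Corollary~\ref{cor-stable} applies. As in \eqref{final}, all subsequential limits of $M_N-m_N$ are then approximated by the same laws, and so they coincide.
\end{proof}

\section{Examples: necessity of the criterion}\label{sec-ex}

Suppose that (i) fails, and let $N=2^n$ with $n$ even. We find a permitted error that vanishes at both extreme scales but raises the maximum. Placing it alternately on two sides of the box destroys convergence.

\begin{lemma}\label{lem-gain}
There are vectors $s=s^{(n)}\in[\frac12,\frac32]^n$, whose profiles satisfy \eqref{profile} and whose entries $s_j$ converge as $n\to\infty$, with the following property. For every $T$ there are envelopes $\theta_n\le C_T\,\omega$ such that
\[
\theta_n(0)=0,\qquad\sum_j\Delta\theta_n(j)^2\to0,\qquad\liminf_{n\to\infty}\sum_j(D\theta_n)_j\beta_j\ge T.
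\]
If $\sum_j\Delta\omega(j)/\sqrt j=\infty$, one can take $s\equiv1$ and make the last limit infinite.
\end{lemma}

\begin{proof}
The last sum equals $\sum_{j\le n/2}\Delta\theta_n(j)(\beta_{n+1-j}-\beta_j)$, and its terms are nonnegative. We use the notation of Section~\ref{sec-spine}.

\emph{Case 1: $\sum\Delta\omega(j)/\sqrt j=\infty$.} Take $s\equiv1$ and $\Lambda_0(k)=\sqrt k$, and let $4\le k\le n/4$. Apply \eqref{ibp} with $z_j=(1-2|j-k-1|/k)_+$ and $\chi=\chi(y_{k+1})\in[0,1]$. Proposition~\ref{prop-beta}, with $\Omega\equiv1$, and the monotonicity of $\beta$ give $\sum z_jw_j\le\beta_{2k}-\beta_{\lfloor k/2\rfloor}\le C/\sqrt k$. Hence
\[
|\E\chi'(y_{k+1})|\le2\sum z_jw_j+\sqrt{\var\mathcal L}\le C/\sqrt k.
\]
So $y_{k+1}$ has density at most $C/\sqrt k$, and $\E|y_{k+1}|\ge c\sqrt k$. By \eqref{density}, the density of $u_j$ is $F_j'$ times an increasing function. Thus, for any $s$,
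\begin{equation}\label{dom}
u_j\text{ stochastically dominates }U_j .
\end{equation}
It follows that $\E y_{k+1}\ge c\sqrt k-C$. Since $\mu_0-\mu_{k+1}\le\gamma(k+1)$ by Lemma~\ref{lem-basic}, we have $R_k\ge\E y_{k+1}-\gamma$. Therefore
\begin{equation}\label{Rlower}
R_k\ge c\Lambda_0(k)-C .
\end{equation}

\emph{Case 2: $\sum\Delta\omega(j)/\sqrt j<\infty$, $\Omega(t)=o(t)$ and $\sum\Delta\omega(j)\Delta\Omega(j)=\infty$.} Take $s=1-\eps D\Omega$ with $\eps>0$ small, and $\Lambda_0=\Omega$. For $k\le n/2$,
\[
R_k\ge\gamma\psi(k)-\gamma\sqrt{k\psi(k)}\ge\tfrac\gamma2(\psi(k)-k),
\]
so \eqref{Rlower} holds again.

In both cases $\beta_{n/2}\to\gamma$ by Proposition~\ref{prop-beta}. So for each fixed $k$, \eqref{Rlower} gives
\[
\liminf_{n\to\infty}\sum_{j\le k}(\beta_{n+1-j}-\beta_j)\ge c\Lambda_0(k)-C.
\]
Put $a_j=\min(\Delta\omega(j),j^{-1/2})$ and $T_J=\sum_{j\le J}a_j\Delta\Lambda_0(j)$. Then $T_J\to\infty$. In Case 2 this is because $\sqrt j\Delta\omega(j)$ is bounded. In Case 1, either $a_j=\Delta\omega(j)$ eventually, or $a_k=k^{-1/2}$ for infinitely many $k$, and then each such range $k/2<j\le k$ contributes at least $1/4$. Also $\sum_{j\le J}a_j^2\le C(1+T_J)$. Take $\Delta\theta_n(j)=T_J^{-2/3}a_j\one\{j\le J\}$, with $J=J(n)\to\infty$ slowly. Then $\sum\Delta\theta_n(j)^2\to0$, and summation by parts gives $\sum(D\theta_n)_j\beta_j\ge cT_J^{1/3}-C\to\infty$.

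\emph{Case 3: $\Omega(t)\ge\eps t$ for some $\eps\in(0,\frac12]$.} Let $s_j=1+\eps$ for $j\le n/2$, and $s_j=1-\eps$ otherwise. We have $\E(u_1-u_{n/2+1})\le\nu_{n/2}$ and $\E u_{n/2+1}\ge\mu_{n/2}$. So the average of $\beta_j$ is at most $\gamma/\sqrt{1+\eps}$ over the first half, and at least $\gamma/\sqrt{1-\eps}-o(1)$ over the second. Take $\theta_n(t)=C_T\min(t/n,1/2)$ with $C_T$ large.
\end{proof}

\begin{proof}[Proof of the negative statements in Theorem~\ref{thm-main} and Corollary~\ref{cor-test}]
Take $s$ and $\theta_n$ from Lemma~\ref{lem-gain}, and let $e=D\theta_n$. Let $A_n=\{v\in V_N:v_1<N/3\}$ if $4\mid n$, and $A_n=\{v\in V_N:v_1>2N/3\}$ otherwise. Let $\chi$ be continuous on $[0,1]$, equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$. For a constant $\sigma$, define
\[
\varphi_{N,v}=\tilde\varphi_v+\sigma\chi(v_1/N)\phi,\qquad\tilde\varphi_v=\sum_j\Big(\sqrt{s_j}+\one\{v\in A_n\}\frac{e_j}{\sqrt{s_j}}\Big)Y_j(v).
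\]
By \eqref{layers}, the covariance of $\tilde\varphi$ differs from that of the MBRW by at most $2\theta_n(\bar\ell)+o(1)$. This is $O(\omega(\bar\ell))$, and it tends to $0$ for bounded $\bar\ell$. The MBRW is stationary, and its covariance converges at macroscopic distances. So (B.0)--(B.3) hold. If $s\equiv1$, they hold with $g_N=n+g$, where $g(z)=-\sum_{i\ge0}(1-\rho(2^{-i}z))$.

On $A_n$ the field $\tilde\varphi$ is an MBRW with variances $s_j'=(\sqrt{s_j}+e_j/\sqrt{s_j})^2$. Since $\sum e_j^2\to0$, the vector $s'$ is admissible for large $n$, with a constant independent of $T$. Since $\mu$ is convex in $(\sqrt{s_j})_j$, for large $n$
\[
\mu(s')\ge\mu(s)+\sum_je_j\beta_j\ge\mu(s)+T-1 .
\]
By Proposition~\ref{prop-apriori}(b), there is $C_5$, independent of $T$ and $\sigma$, such that with probability at least $0.95$ the maxima of $\tilde\varphi$ over $A_n$ and over its complement are within $C_5$ of $\mu(s')$ and $\mu(s)$, respectively.

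Take $\sigma=10(C_5+1)$, and then take $T$ so large that $\varphi_N$ attains its maximum in $A_n$ with probability at least $0.9$. If $4\nmid n$, some interval of length $2C_5$ contains $M_N$ with probability at least $0.85$. If $4\mid n$, then $M_N=\max_{A_n}\tilde\varphi+\sigma\phi$ with probability at least $0.9$. In that case no interval of length $2C_5+2$ contains $M_N$ with probability above $0.3$. Hence no centering of $M_N$ converges in law.

If $\int_1^\infty\omega(t)t^{-3/2}dt=\infty$, we are in Case 1. Then $s\equiv1$ and $\mu(s')-\mu(s)\to\infty$, so $\E M_N-m_N\to\infty$ in the original units, by \eqref{hom}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop-BRW}}

It suffices to treat $\zeta=0$ and to show that the limit depends only on the limits of the $s_j$. Indeed, if $\sigma^2$ bounds the variances of the Gaussian vector, the Gaussian isoperimetric inequality gives $0\preceq\zeta\preceq\sigma\phi$. By \eqref{disp}, our maximum then lies, in the order $\preceq$, between the BRW maxima for $s$ and for $s+(0,\dots,0,\sigma^2)$. If these two have the same centered limit, so does ours.

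We use the notation of Section~\ref{sec-spine}. The plan is to squeeze every subsequential limit of $W_0$ between laws built from Gumbel variables.

\medskip\noindent{\bf Step 1: the position of the path.} The terms $o(k)$ below are uniform in $n\ge2k$. By Proposition~\ref{prop-beta} and \eqref{conc}, $u_1-u_k$ has mean $\gamma k+o(k)$ and variance $O(k)$. A union bound over generation $k$ and Lemma~\ref{lem-basic} give
\[
\P\big(u_1-u_k\ge(\gamma-\eps')k,\ y_k\ge\eps k\big)\le e^{\gamma\eps'k+o(k)}\cdot Ce^{-c\eps k}.
\]
Taking $\eps'$ small in terms of $\eps$, we see that $\P(y_k\ge\eps k)\to0$ as $k\to\infty$. With \eqref{conc} and \eqref{dom}, this gives $\E y_k=o(k)$. Therefore
\begin{equation}\label{speed}
\mu_0-\mu_k=\gamma k+o(k).
\end{equation}

\noindent{\bf Step 2: the tail of $U_k$.} Let $\lambda_k=-F_k''/F_k'$, a nondecreasing function. By \eqref{density}, the law of $\eta_k$ given $u_k=u$ is that of $\sqrt{s_k}\phi$ given $W_k+\sqrt{s_k}\phi=u$. So $\E[\eta_k/s_k\mid u_k]=\lambda_k(u_k)$. By \eqref{ibp} with $z=\one_{(k,j]}$ and $\chi=\chi(u_k)\ge0$, we have $\E[\eta_j/s_j\mid u_k]\ge\lambda_k(u_k)$ for $j\ge k$. Hence, using \eqref{dom},
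\begin{equation}\label{slope}
\E(\lambda_k(U_k)-\gamma)_+\le\E(\lambda_k(u_k)-\gamma)_+\le\E\Big|\frac{u_k-u_{l+1}}{\psi(l)-\psi(k-1)}-\gamma\Big|\qquad(l\ge k).
\end{equation}
By Step 1, the right side tends to $0$ as $n\to\infty$ and then $l\to\infty$.

Subtract $\mu_0$ from all $W_k$, $U_k$ and $\mu_k$. By Lemma~\ref{lem-basic} we can pass to a subsequence along which they converge for every $k$. We keep the same notation for the limits. Since $U_k$ is a Gaussian convolution, $\lambda_k$ converges locally uniformly, and the limit density is positive. By \eqref{slope}, in the limit $\lambda_k\le\gamma$ everywhere.

Before the limit we have $\E\lambda_k(u_k)=\beta_k\ge\gamma-C\Lambda(k)/k$, and $\P(y_k\le\eps k)\ge1/2$ for large $k$. With \eqref{slope}, this shows that in the limit $\lambda_k(\mu_k+\eps k)\ge\gamma-2C\Lambda(k)/k$. The hazard rate $F_k'/(1-F_k)$ at a point $y$ lies between $\lambda_k(y)$ and $\sup\lambda_k$. We conclude that, for every $\eps>0$ and $\gamma'<\gamma$,
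\begin{equation}\label{hazard}
\frac{F_k'}{1-F_k}\le\gamma\ \text{ on }\mathbb R\text{ for all }k,\qquad\frac{F_k'}{1-F_k}\ge\gamma'\ \text{ on }[\mu_k+\eps k,\infty)\text{ for large }k.
\end{equation}

\noindent{\bf Step 3: a lower bound.} Let $X$ now be the BRW with the limiting variances. For a random variable $A$, let $T_kA$ be the maximum of $X_{k-1}(v)+A_v$ over generation $k$, where the $A_v$ are independent copies of $A$. Then $W_0=T_kU_k$ in law.

By the first bound in \eqref{hazard}, $U_l\succeq\mathcal E/\gamma$, with $\mathcal E$ standard exponential. By \eqref{disp}, $U_k$ then dominates in the order $\preceq$ the maximum of $b^{l-k}$ copies of $\mathcal E/\gamma$. Letting $l\to\infty$ gives $U_k\succeq G/\gamma$, and so $T_k(G/\gamma)\preceq W_0$.

Thus the variables $T_k(G/\gamma)$, centered at their medians, are tight. Fix a sequence of $k$ along which they converge to some $P$. This choice depends only on the limits of the $s_j$. The law of $P$ is of Gumbel type, and $P\preceq W_0$.

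\medskip\noindent{\bf Step 4: an upper bound.} Fix $0<\gamma'<\gamma$. By \eqref{disp}, $T_k(G/\gamma')\preceq(\gamma/\gamma')T_k(G/\gamma)$. So along a further subsequence, $T_k(G/\gamma')$ minus its median converges to some $P'\preceq(\gamma/\gamma')P$. We claim that $W_0\preceq P'$.

For the BRW with $s\equiv1$, the martingale $b^{-k}\sum_ve^{\gamma'X_k(v)-\gamma'^2k/2}$, where the sum is over generation $k$, has an almost surely positive limit \cite{Biggins}. Gaussian concentration then gives $\E\log\sum_ve^{\gamma'X_k(v)}=\frac12(\gamma^2+\gamma'^2)k+o(k)$. Note that $(\gamma^2+\gamma'^2)/(2\gamma')>\gamma$. Apply \eqref{kprime} and Sudakov--Fernique, conditionally on the Gumbel variables. We get, for some $\eps>0$ and all large $k$,
\[
\E T_k(G/\gamma')\ge(\gamma+3\eps)k.
\]
The median differs from the mean by $O(1)$, since $T_k(G/\gamma')\preceq(\gamma/\gamma')W_0$.

Fix $c\in\mathbb R$, and let $B_k=c_k+G/\gamma'$, where $c_k$ is chosen so that $T_kB_k$ has median $c$. By \eqref{speed}, $c_k\le\mu_k-2\eps k$ for large $k$. Let $A_k=\max(U_k,\mu_k-\eps k)$. Then $T_kA_k\to W_0$ in law, because $\max X_{k-1}+\mu_k-\eps k\to-\infty$ in probability.

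Consider $\mathcal D(y)=\P(A_k\le y)-\P(B_k\le y)$, and let $\eps'=\gamma'\eps/(2\gamma)$. There are three ranges.
\begin{itemize}
\item For $y<\mu_k-\eps k$, clearly $\mathcal D(y)<0$.
\item For $\mu_k-\eps k\le y\le\mu_k+\eps'k$ and large $k$, \eqref{hazard} gives
\[
\P(A_k>y)\ge e^{-1-\gamma\eps'k}>e^{-\gamma'\eps k}\ge\P(B_k>y),
\]
so again $\mathcal D(y)<0$.
\item For larger $y$, the hazard rate of $A_k$ is at least $\gamma'$ and that of $B_k$ is at most $\gamma'$. So $\P(A_k>y)/\P(B_k>y)$ is nonincreasing.
\end{itemize}
Hence $\mathcal D$ never takes a negative value to the right of a positive one.

This property is preserved when both distribution functions are raised to the power $b$. It is also preserved by convolution with a Gaussian density $p$. Indeed, if $\mathcal D\le0$ to the left of $y_0$ and $\mathcal D\ge0$ to the right, then $(\mathcal D*p)(x)/p(x-y_0)$ is nondecreasing in $x$. So the property holds for the pair $(T_kA_k,T_kB_k)$, and in the limit for $(W_0,P'+c)$. Both limits have continuous, strictly increasing distribution functions, and $c$ is arbitrary. This means that $W_0\preceq P'$.

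\medskip
We have shown that $P\preceq W_0\preceq(\gamma/\gamma')P$ for every $\gamma'<\gamma$. Letting $\gamma'\uparrow\gamma$ shows that $W_0$ is a translate of $P$ in law. Since $W_0$ has mean zero, all subsequential limits coincide, and they depend only on the limits of the $s_j$. \qed

\end{document}
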